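\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\glm}{{\mathbb G}(\ell,m)}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ddc}{dd^c}
\newcommand{\merto}{\dashrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Value Distribution, One Hyperplane at a Time]
{Value Distribution for Sequences of Rational Mappings, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Russakovskii and Shiffman that the
pre-images of linear subspaces under a sequence of rational mappings
equidistribute outside a pluripolar set. We cut out the subspace one equation
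at a time and let the equations vary. The identity $\ddc\log|s|^2=[0]$ in one
variable then yields an explicit plurisubharmonic function that controls the
error for all test forms at once. The limit measure for the iterates of a
rational mapping is obtained by inspecting a single fibre.
\end{abstract}
\maketitle

\section{Introduction}

Value distribution theory for a sequence of mappings asks how much the
pre-images of a target depend on the target, as one moves along the sequence.
The model result is due to Brolin, Lyubich, and Freire, Lopes and Ma\~n\'e
\cite{Br,Ly,FLM}:

\medskip
{\it Under iteration of a rational function of degree at least two, the
normalized counting measures on the pre-images of a point of $\PP^1$ tend to a
limit that is the same for all points, with at most two exceptions.}
\medskip

Sodin \cite{So} replaced the iterates by general sequences of rational
functions. Russakovskii and Sodin \cite{RSo} treated pre-images of hyperplanes
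and of points under polynomial mappings, and Russakovskii and Shiffman
\cite{RSh} treated rational mappings and all codimensions. Our purpose is to
give a simpler proof of the results of \cite{RSh}.

Write $\omega$ for the Fubini--Study form of total volume one on any projective
space, and $\glm$ for the Grassmannian of linear subspaces of codimension
$\ell$ in $\PP^m$. The intermediate degree $\delta_\ell(P)$ of a rational
mapping $P:\PP^n\merto\PP^m$ is the degree of the pre-image of a generic
$W\in\glm$, and $\delta_0(P)=1$.

\begin{theorem}[Russakovskii--Shiffman]\label{th1}
Let $1\le\ell\le\min(n,m)$. Suppose that the rational mappings
$P_k:\PP^n\merto\PP^m$ and the numbers $a_k>0$ satisfy
$\sum_k\delta_{\ell-1}(P_k)/a_k<\infty$. Then, for every $W$ outside a
pluripolar subset of $\glm$,
$$\frac1{a_k}\left(P_k^*[W]-P_k^*\omega^\ell\right)\longrightarrow0$$
in the sense of currents.
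\end{theorem}

There are two consequences for dynamics, also from \cite{RSh}. In both, $P_k$
is the $k$-th iterate of a rational mapping $P:\PP^n\merto\PP^n$.

\begin{cor}\label{cor1}
If $1\le\ell\le n$ and $a>\delta_{\ell-1}(P)$, then
$a^{-k}(P_k^*[W]-P_k^*\omega^\ell)\to0$ for every $W$ outside a pluripolar
subset of ${\mathbb G}(\ell,n)$.
\end{cor}

\begin{theorem}\label{th2}
Suppose that the topological degree $\lambda=\delta_n(P)$ exceeds
$\delta_{n-1}(P)$. Then $\mu_k=\lambda^{-k}P_k^*\omega^n$ tends to a
probability measure $\mu$, and $\lambda^{-k}P_k^*[w]\to\mu$ for every point $w$
outside a pluripolar subset of $\PP^n$.
\end{theorem}

More is now known about $\mu$ and about the exceptional points; see
\cite{Gu,DS,DNT}.

The original proof of Theorem~\ref{th1} builds a proximity function from the
Poincar\'e--Lelong formula in codimension $\ell$ \cite{GK}. Its difficult step
is a bound for the complex Hessian of that function \cite[Lemma~5.1]{RSh}. This
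takes an auxiliary map to a fivefold product, a second desingularization, the
effectivity of a certain divisor, and an inequality for mixed degrees.

The simplest later approach we know is that of Dinh and Sibony \cite{DS}, which
applies more generally to meromorphic transforms between compact K\"ahler
manifolds. They push each test form forward to the parameter space and write
the result as a difference of quasi-plurisubharmonic functions. This requires
solving the $\ddc$-equation for currents with uniform bounds, and the
compactness theorem for such functions \cite[\S2]{DS}. Their statement
\cite[Th\'eor\`eme~1.2]{DS} is normalized by the mass, which here means
$a_k=\delta_\ell(P_k)$. Dujardin \cite[\S1.2]{Du} presents the method in
codimension one, and obtains pluripolarity from Bedford--Taylor theory.

Our proof of Theorem~\ref{th1} consists of Lemma~\ref{key} and the summation of
a series. We parametrize subspaces by their equations. The incidence varieties
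are then smooth, and a telescoping sum gives an explicit potential for them.
Its fibre integral is plurisubharmonic by a one-line computation. So there is
no Hessian to estimate and no $\ddc$-equation to solve, and we need no
compactness theorem, capacity theory, or integral geometry on the Grassmannian.

Several ideas are borrowed. The plan of summing proximity functions comes from
\cite{RSo,RSh}, and the vanishing for reasons of degree in (\ref{psh}) is also
used in \cite{RSh}. The positive current in (\ref{psh}) is of the kind used in
\cite{DS}. The sum (\ref{lambda}) is, up to sign, a $*$-product of Green
currents in the sense of Gillet and Soul\'e \cite{GS}, and fibre integrals of
such products are familiar from heights and Deligne pairings \cite{BGS,Zh}.
Averaging one equation at a time is standard for zeros of random systems; see
\cite{Ba}. Our contribution is to show that these devices replace the difficult
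step of the proof, together with the deduction of Theorem~\ref{th2} in
Section~\ref{s-limit}.

\section{Examples}

Two cases show what the function $v$ of Lemma~\ref{key} looks like. Neither is
used in the proofs.

\medskip\noindent{\it Example 1.} Let $\ell=1$. A hyperplane is given by a
linear form $h$, and
$$v(h)=\int_{\PP^n}\log\frac{|h(P(z))|^2}{|P(z)|^2}\;\omega^n$$
is the negative of the classical proximity function when $|h|=1$. It is
plurisubharmonic in $h$ because the integrand is.

\medskip\noindent{\it Example 2.} Let $\ell=2$, and let $P$ be the identity of
$\PP^2$. A point is given by two forms $h_1,h_2$, and
\begin{align*}
v(h_1,h_2)&=\int_{\PP^2}\log\frac{|h_1(z)|^2}{|z|^2}\;\omega^2
+\int_{\{h_1=0\}}\log\frac{|h_2(z)|^2}{|z|^2}\;\omega\\
&=\Big(\log|h_1|^2-\frac32\Big)
+\Big(\log\frac{|h_1\wedge h_2|^2}{|h_1|^2}-1\Big).
\end{align*}
The second term is not plurisubharmonic, but the sum
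$\log|h_1\wedge h_2|^2-\frac52$ is. Formula (\ref{telescope}) below is the
general form of this cancellation.

\section{Notation and terminology}\label{s-notation}

We take $\ddc=\frac{i}{2\pi}\partial\bar\partial$, so that
$\omega=\ddc\log|z|^2$, and $\ddc\log|s|^2$ is the unit mass $[0]$ on $\C$.
A real $(p,p)$-form is {\it positive} if it is nonnegative on each complex
$p$-plane in each tangent space. Holomorphic pull-backs and products with
positive $(1,1)$-forms preserve this property \cite[III.1]{De}.

We use the following basic facts about plurisubharmonic (psh) functions on a
domain in $\C^N$ \cite[I.4--I.5]{De}. A real distribution $v$ with
$\ddc v\ge0$ is given by a psh function. A decreasing limit of psh functions is
either identically $-\infty$, or psh and locally integrable. A subset of a
complex manifold is {\it pluripolar} if every point of the manifold has a
connected neighborhood in which some psh function $\not\equiv-\infty$ equals
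$-\infty$ on the subset.

Pull-backs by $P:\PP^n\merto\PP^m$ are defined as in \cite{RSh}. Fix a
desingularization $X$ of the graph of $P$, with projections $\pi:X\to\PP^n$ and
$f:X\to\PP^m$. The forms
$$\alpha=f^*\omega,\qquad\beta=\pi^*\omega$$
are smooth, closed and positive, and $P^*\omega^\ell=\pi_*\alpha^\ell$. Call
$W\in\glm$ {\it regular} for $P$ if $f$ is transverse to $W$; we allow
$f^{-1}(W)$ to be empty. For regular $W$,
$$P^*[W]=\pi_*[f^{-1}(W)].$$
The other $W$ lie in a proper algebraic subset of $\glm$. This is Bertini's
theorem, that is, generic smoothness \cite[III.10.7]{Ha} for the projection of
the manifold $\{(W,x):f(x)\in W\}$ to $\glm$. These $W$ will be put in the
exceptional set, so their pull-backs are not needed.

From now on, $p=n-\ell+1$. Call a real smooth $(n-\ell,n-\ell)$-form $\phi$ on
$\PP^n$ {\it admissible} if both forms $\omega^p\pm\ddc\phi$ are positive. For
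an $(\ell,\ell)$-current $T$, put
$$\|T\|_*=\sup\{|(T,\phi)|:\phi\text{ admissible}\}\in[0,\infty].$$
Since $\PP^n$ is compact, every real test form becomes admissible when
multiplied by a small positive constant. Hence $\|T_k\|_*\to0$ implies
$T_k\to0$ in the sense of currents.

\section{The intermediate degrees}\label{s-degrees}

We work with the analytic definition
$$\delta_j(P)=\int_X\alpha^j\wedge\beta^{n-j}.$$
Equivalently, one integrates $P^*\omega^j\wedge\omega^{n-j}$ over any nonempty
Zariski open set on which $P$ is holomorphic. This agrees with the description
in the introduction: for generic $W$ of codimension $j$, the manifold
$f^{-1}(W)$ is Poincar\'e dual to $\alpha^j$ and has no component in the
exceptional locus of $\pi$.

The next inequality is needed only for the dynamical statements. We include its
proof, which is the smoothing argument of \cite[Lemma~4.6]{RSh}.

\begin{lemma}\label{qp}
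If $P,Q:\PP^n\merto\PP^n$ are rational and $Q\circ P$ is defined, then
$\delta_j(Q\circ P)\le\delta_j(Q)\,\delta_j(P)$.
\end{lemma}

\begin{proof}
The closed positive current $\eta=Q^*\omega^j$ is smooth off the indeterminacy
locus $I_Q$. It is cohomologous to $\delta_j(Q)\,\omega^j$, because
$H^{2j}(\PP^n,\R)$ is one-dimensional. Average its translates against a smooth
approximate identity on $U(n+1)$. This group is connected and acts
transitively, so we obtain smooth closed positive forms $\eta_\epsilon$ in the
same class, which tend to $\eta$ pointwise off $I_Q$. With $X,f,\beta$ attached
to $P$, Fatou's lemma gives
\begin{align*}
\delta_j(Q\circ P)&=\int_{X\setminus f^{-1}(I_Q)}f^*\eta\wedge\beta^{n-j}\\
&\le\liminf_{\epsilon\to0}\int_Xf^*\eta_\epsilon\wedge\beta^{n-j}
=\delta_j(Q)\,\delta_j(P).\qedhere
\end{align*}
\end{proof}

\section{A plurisubharmonic proximity function}\label{s-proximity}

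Let $B$ be the open unit ball in the space of linear forms on $\C^{m+1}$, and
let $Y=B^\ell$. If the components of $h=(h_1,\dots,h_\ell)\in Y$ are linearly
independent, their common zeros form a subspace $W_h\in\glm$. We call $h$
{\it regular} for $P$ if, in addition, $W_h$ is regular for $P$.

Fix a smooth, compactly supported, unitarily invariant form $\rho\ge0$ of top
degree on $B$ with $\int_B\rho=1$, and put
$\sigma=\rho(h_1)\wedge\dots\wedge\rho(h_\ell)$. By unitary invariance, the
finite number
\begin{equation}\label{c}
c=-\int_B\log\frac{|b(\zeta)|^2}{|\zeta|^2}\,\rho(b)
\end{equation}
is the same for all $\zeta\in\C^{m+1}\setminus\{0\}$.

\begin{lemma}\label{key}
For every rational mapping $P:\PP^n\merto\PP^m$ there is a psh function
$v\le0$ on $Y$ such that
\begin{itemize}
\item[\rm i)] $\int_Yv\,\sigma=-\ell c\,\delta_{\ell-1}(P)$;
\item[\rm ii)] $\|P^*[W_h]-P^*\omega^\ell\|_*\le-v(h)$ for every regular $h$.
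\end{itemize}
\end{lemma}

\begin{proof}
We work on $Y\times X$, and use the same letter for a form on $Y$ or $X$ and
for its pull-back to the product. The projection $q:Y\times X\to Y$ is proper.
For a local holomorphic lift $F$ of $f$ to $\C^{m+1}\setminus\{0\}$, put
$$s_j(h,x)=h_j(F(x)),\qquad g_j=\log\frac{|s_j|^2}{|F|^2}\le0,\qquad
\Gamma_j=\{s_1=\dots=s_j=0\},$$
with $\Gamma_0=Y\times X$. Neither $g_j$ nor $\Gamma_j$ depends on the lift.

Locally we may take one component of $F$ to be $1$. Then $s_j$ can replace the
corresponding coefficient of $h_j$ as a coordinate, so $s_1,\dots,s_\ell$ are
part of a coordinate system on $Y\times X$. Thus $\Gamma_{j-1}$ is a manifold
on which $g_j$ is locally integrable. The formulas $\ddc\log|s|^2=[0]$ and
$\ddc\log|F|^2=\alpha$ give
$$\ddc\big(g_j[\Gamma_{j-1}]\big)=[\Gamma_j]-[\Gamma_{j-1}]\wedge\alpha.$$
By telescoping, the currents
\begin{equation}\label{lambda}
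\Lambda_r=\sum_{j=1}^rg_j\,[\Gamma_{j-1}]\wedge\alpha^{r-j}
\qquad(0\le r\le\ell)
\end{equation}
satisfy
\begin{equation}\label{telescope}
\ddc\Lambda_r=[\Gamma_r]-\alpha^r.
\end{equation}

Define the distribution $v=q_*(\Lambda_\ell\wedge\beta^p)$. Explicitly, for a
test form $\chi$ of top degree on $Y$,
\begin{equation}\label{v}
(v,\chi)=\sum_{j=1}^\ell\int_{\Gamma_{j-1}}
g_j\,\alpha^{\ell-j}\wedge\beta^p\wedge\chi.
\end{equation}
Since $g_j\le0$, we have $v\le0$. Also $\alpha^\ell\wedge\beta^p=0$, because
$\ell+p>\dim X$. So (\ref{telescope}) gives
\begin{equation}\label{psh}
\ddc v=q_*\big(([\Gamma_\ell]-\alpha^\ell)\wedge\beta^p\big)
=q_*\big([\Gamma_\ell]\wedge\beta^p\big)\ge0.
\end{equation}
Hence $v$ is given by a nonpositive psh function, which we also call $v$.

To prove (i), take $\chi=\sigma$ in (\ref{v}). The equations of $\Gamma_{j-1}$
do not involve $h_j$, so in the $j$-th term we may integrate over $h_j$ first.
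By (\ref{c}), this replaces $g_j$ by $-c$. The term therefore equals
$$-c\int_{\Gamma_{j-1}}\alpha^{\ell-j}\wedge\beta^p\wedge\sigma
=-c\int_{Y\times X}\alpha^{\ell-1}\wedge\beta^p\wedge\sigma
=-c\,\delta_{\ell-1}(P).$$
The first equality is (\ref{telescope}) for $r=j-1$, applied to the closed,
compactly supported form $\alpha^{\ell-j}\wedge\beta^p\wedge\sigma$. Summing
over $j$ gives (i).

To prove (ii), let $\phi$ be admissible. Over the open set of regular $h$, the
map $q|_{\Gamma_\ell}$ is a proper submersion with fibres $f^{-1}(W_h)$. Hence
$$u(h)=(P^*[W_h]-P^*\omega^\ell,\phi)
=\int_{f^{-1}(W_h)}\pi^*\phi-\int_X\alpha^\ell\wedge\pi^*\phi$$
is continuous there. Let $\chi\ge0$ be a test form of top degree supported in
this open set. Since $\partial\chi=\bar\partial\chi=0$, Fubini's theorem and
(\ref{telescope}) give
$$\int_Yu\,\chi=\big([\Gamma_\ell]-\alpha^\ell,\ \pi^*\phi\wedge\chi\big)
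=\sum_{j=1}^\ell\int_{\Gamma_{j-1}}
g_j\,\alpha^{\ell-j}\wedge\pi^*\ddc\phi\wedge\chi.$$
The forms $\beta^p\pm\pi^*\ddc\phi$ are positive and $g_j\le0$, so comparison
with (\ref{v}) shows that
$$\Big|\int_Yu\,\chi\Big|\le-\int_Yv\,\chi.$$
Let $\chi$ run through a radial approximate identity centered at a regular
point $h$. The left side tends to $|u(h)|$. The right side is at most $-v(h)$,
by the sub-mean value inequality. As $v$ does not depend on $\phi$, this proves
(ii).
\end{proof}

\section{The exceptional set}\label{s-exceptional}

Let $P_k$ and $a_k$ be as in Theorem~\ref{th1}. Define $\cE\subset\glm$ by
declaring that $W\notin\cE$ if and only if $W$ is regular for every $P_k$ and
\begin{equation}\label{sum}
\sum_{k=1}^\infty\frac1{a_k}\big\|P_k^*[W]-P_k^*\omega^\ell\big\|_*<\infty.
\end{equation}
The terms of a convergent series tend to zero, so Theorem~\ref{th1} follows
from the next statement.

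\begin{proposition}\label{polar}
The set $\cE$ is pluripolar.
\end{proposition}

\begin{proof}
Let $v_k$ be the function that Lemma~\ref{key} attaches to $P_k$. By Bertini's
theorem, there is a polynomial $R_k\not\equiv0$ vanishing at each $h\in Y$ that
is not regular for $P_k$. Scale it so that $|R_k|\le1$ on $Y$, and choose
$\epsilon_k>0$ with $\epsilon_k\int_Y\log|R_k|\,\sigma\ge-2^{-k}$. Put
$$V=\sum_{k=1}^\infty\Big(\frac{v_k}{a_k}+\epsilon_k\log|R_k|\Big).$$
The terms are psh and nonpositive. By monotone convergence and
Lemma~\ref{key}(i),
$$\int_YV\sigma\ge-\ell c\sum_{k=1}^\infty\frac{\delta_{\ell-1}(P_k)}{a_k}-1
>-\infty.$$
So $V$ is psh and finite almost everywhere. If $V(h)>-\infty$, then $h$ is
regular for every $P_k$, and by Lemma~\ref{key}(ii) the series (\ref{sum}) for
$W_h$ is at most $-V(h)$. Thus $V(h)=-\infty$ whenever $W_h\in\cE$.

It remains to pass from equations to subspaces. The map $h\mapsto W_h$ is a
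holomorphic submersion from an open subset of $Y$ onto $\glm$. Near a point
lying over any given $W_0$, it is therefore the projection $D\times D'\to D$,
where $D$ is a coordinate ball about $W_0$. Choose a point $(W_1,t)\in
D\times D'$ at which $V$ is finite. Then $V(\cdot,t)$ is psh on $D$, is not
identically $-\infty$, and equals $-\infty$ on $\cE\cap D$.
\end{proof}

For iterates, Lemma~\ref{qp} gives
$\delta_{\ell-1}(P_k)\le\delta_{\ell-1}(P)^k$. Taking $a_k=a^k$ proves
Corollary~\ref{cor1}.

\section{The limit measure for iterates}\label{s-limit}

We now prove Theorem~\ref{th2}. By Lemma~\ref{qp}, Proposition~\ref{polar}
applies with $\ell=m=n$ and $a_k=\lambda^k$. Writing
$\Delta_k(w)=\lambda^{-k}P_k^*[w]-\mu_k$, we have
\begin{equation}\label{delta}
\sum_{k=1}^\infty\|\Delta_k(w)\|_*<\infty\qquad\text{for }w\notin\cE.
\end{equation}
It therefore suffices to show that $\mu_k$ tends to a probability measure.

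Since $\lambda>0$, the map $P$ and its iterates are dominant. The generic fibre
of each is then reduced and avoids any given proper subvariety. So, for $w$
outside a countable union of proper subvarieties, the fibre of $P$ over $w$
consists of $\lambda$ points $w_1,\dots,w_\lambda$ outside the indeterminacy
locus $I_P$, and $P_{k+1}=P\circ P_k$ gives
\begin{equation}\label{fibre}
P_{k+1}^*[w]=\sum_{i=1}^\lambda P_k^*[w_i]\qquad\text{for all }k.
\end{equation}
The set $\cE$ has Lebesgue measure zero, and hence so does
$P(\cE\setminus I_P)$. We can thus fix one such $w$ for which none of
$w,w_1,\dots,w_\lambda$ lies in $\cE$.

Comparing masses in (\ref{fibre}) gives
$\delta_n(P_{k+1})=\lambda\,\delta_n(P_k)$, so each $\mu_k$ is a probability
measure. Dividing (\ref{fibre}) by $\lambda^{k+1}$ gives
$$\mu_{k+1}-\mu_k=\frac1\lambda\sum_{i=1}^\lambda\Delta_k(w_i)-\Delta_{k+1}(w).$$
By (\ref{delta}), $\sum_k\|\mu_{k+1}-\mu_k\|_*<\infty$. Hence $(\mu_k,\phi)$
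converges for every smooth function $\phi$. As $\PP^n$ is compact, the $\mu_k$
converge weakly to a probability measure $\mu$. Finally, (\ref{delta}) shows
that $\lambda^{-k}P_k^*[w']\to\mu$ for every $w'\notin\cE$. \qed

\end{document}
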